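\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\cohom}{H}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}\newcommand{\Sy}{\mathbb{S}}
\newcommand{\ROI}{\mathcal{O}}\newcommand{\oo}{\mathfrak{o}}
\newcommand{\PP}{\mathcal{P}}\newcommand{\NN}{\mathcal{N}}

\begin{document}

\title{Poincar\'e Series, Saito-Kurokawa Congruences and Selmer Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
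\subjclass[2020]{Primary 11F33, 11F67; Secondary 11F46, 11F80}

\begin{abstract}
Fix a level one newform $f$ of weight $2k-2$ and a prime $\varpi$ above
$p>2k-2$. Brown proved, under auxiliary hypotheses, that
$\varpi\mid L_{\alg}(k,f)$ forces the Selmer group $\cohom^1_f(\Q,W_f(1-k))$
to be non-zero. We give a short proof of his theorem. The Eisenstein series on
$\Sp_8$ and the pullback formula of earlier proofs are replaced by one
absolutely convergent Poincar\'e series on $\Sp_4(\Z)$. We check directly that
it is $p$-integral and compute its inner product with the Saito-Kurokawa lift
of $f$. The Selmer class then comes from a minimal lattice.
\end{abstract}

\maketitle

\section{Introduction}

Consider a newform $f$ on $\SL_2(\Z)$ of weight $2k-2$. According to the
Bloch-Kato conjecture \cite{BK}, a large prime dividing the normalized value
$L_{\alg}(k,f)$ should divide the order of $\cohom^1_f(\Q,W_f(1-k))$. Brown
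proved this when the prime divides a product of four auxiliary $L$-values to a
smaller power (\cite{Br1}, Theorem 8.4). The purpose of this paper is to give
a simpler proof. The exact statement is Theorem \ref{thm:main}. It is Brown's
theorem without his condition $p\nmid[\Sp_4(\Z):\Gamma_0^2(N)]$.

The strategy, which is Brown's and is modelled on Ribet's \cite{Ri}, has two
halves. One finds an eigenform $G$, not a lift, that is congruent to the
Saito-Kurokawa lift $F_f$, and one extracts an extension class from the Galois
representation of $G$. Most of the work is in the first half. In \cite{Br1},
in Katsurada's work \cite{Kats}, and in the refinements \cite{Br2} and
\cite{AB}, the congruence comes from restricting a Siegel Eisenstein series on
$\Sp_8$ to $\Sp_4\times\Sp_4$. This requires the Fourier coefficients of that
series, the pullback formula for the standard $L$-function, and a way to
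dispose of non-cuspidal terms. Iwasawa main conjectures (\cite{SU},
\cite{CLW}) also give lower bounds for Selmer groups, under other hypotheses
and by much longer arguments.

We stay on $\Sp_4(\Z)$. Let $\PP$ be the weight $k$ average of a binary theta
series twisted by a Dirichlet character. It is a cusp form of level one by
construction. Poisson summation shows that it is $p$-integral, and the Maass
relation turns $\langle\PP,F_f\rangle$ into a product of three of the
auxiliary $L$-values. If $F_f$ were congruent to no non-lift, an integral
Hecke operator would cut out a known multiple of $F_f$ from $\PP$, and one
Fourier coefficient of that multiple would fail to be integral. No analytic
continuation of Eisenstein series, standard $L$-function, or integral
normalization of $F_f$ enters. In the second half, a minimality argument
replaces the case analysis of $4\times4$ matrices in \cite{Br1}.

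Several ideas are borrowed. The theta series is that of Andrianov and Kalinin
\cite{AK}, and the Euler product in Theorem \ref{thm:inner} is a case of an
identity of Andrianov \cite{An}. Klosin \cite{Klo} used the product of a theta
series and an Eisenstein series to find congruences on $\mathrm{U}(2,2)$. Our
$\PP$ is the trace of such a product, but treating the two factors separately
would cost Euler factors at the primes dividing the discriminant and so weaken
the theorem. We instead expand $\PP$ as one expands a Jacobi Eisenstein series
(\cite{EZ}, \S2; \cite{Zi}), and recover those factors by a density argument
in the manner of Kitaoka \cite{Ki}. The lattice argument is a form of Ribet's
lemma; compare \cite{Be} and \cite{BDS}.

No result of \cite{Br1} is used. Like Brown, we quote the basic theory and the
norm of $F_f$, the $q$-expansion principle, the Galois representations of
Siegel eigenforms, Fontaine-Laffaille theory and Herbrand's theorem. We also
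quote Kaufhold's classical formula for binary Siegel series.

\section{Notation and definitions}\label{sec:notation}

Regard $\overline{\Q}_p$ as a subfield of $\C$ and extend $\ord_p$ to a
valuation of $\C$. A complex number $a$ is \emph{integral} if $\ord_pa\ge0$,
and $a\sim b$ means $\ord_pa=\ord_pb$. A polynomial or Fourier series is
integral if its coefficients are. Let $E/\Q_p$ be a finite extension with
integers $\ROI$, uniformizer $\varpi$ and residue field $\F$.

Until Theorem \ref{thm:main} we fix the following data.
\begin{itemize}
\item An even $k>3$ and a newform $f=\sum a_f(n)q^n\in S_{2k-2}(\SL_2(\Z))$
with coefficients in $\ROI$. Thus $k\ge10$.
\item A fundamental discriminant $D<0$, with character $\chi_D$.
\item An even primitive character $\chi$ of conductor $N>1$. Thus $N\ge5$.
Put $\psi=\overline\chi$.
\item A prime $p>2k-2$ with $p\nmid ND$.
\end{itemize}
We write $L^\Sigma$ for an $L$-function without its Euler factors at the
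primes dividing $N$. The Gauss sum $\tau(\phi)$ of a primitive character of
conductor prime to $p$ is a unit. The functional equations therefore give
\begin{equation}\label{eq:fef}
\pi^{-j}L(j,f,\psi)\sim\pi^{j+2-2k}L(2k-2-j,f,\chi)\qquad(1\le j\le2k-3),
\end{equation}
and, for an even primitive $\phi$ of any conductor $C\ge1$,
\begin{equation}\label{eq:fed}
\pi^{2-k}L(k-2,\phi)\sim\tau(\phi)\,C^{2-k}L(3-k,\overline\phi).
\end{equation}

Let $\Sy$ and $\Sy^*$ denote symmetric and half-integral symmetric $2\times2$
matrices. Put $S[u]=u^tSu$ and $e(X)=\exp(2\pi i\Tr X)$. For an $\ell$-adic
matrix, $e_\ell(X)$ is defined in the same way from the $\ell$-adic fractional
part of $\Tr X$. For $R\in\Sy(\Q)$, let $\nu(R)$ be the index in $\Z^2$ of the
lattice of rows $u$ with $uR\in\Z^2$. For $R\in\Sy(\Q_\ell)$ the analogous
index is written $\ell^{n(R)}$. We use Siegel's integral
\begin{equation}\label{eq:gamma}
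\int_{Y>0}\exp(-\Tr AY)\det Y^{s-3/2}\,dY
=2^{2-2s}\pi\,\Gamma(2s-1)\det A^{-s}
\end{equation}
for symmetric $A$ with positive definite real part and $s>1/2$.

Let $\Gamma_2=\Sp_4(\Z)$, with elements
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, and let
$\Gamma_\infty$ be the subgroup where $c=0$. For $Z=X+iY$ in the Siegel upper
half-space $\mathfrak h^2$ put $(F|\gamma)(Z)=\det(cZ+d)^{-k}F(\gamma Z)$. The
space $\mathcal S_k(\Gamma_2)$ of cusp forms has the inner product
\[
\langle F,G\rangle=\int_{\Gamma_2\backslash\mathfrak h^2}
F\overline G\det Y^{k-3}\,dX\,dY .
\]
The Hecke operators $T_S(\ell)$, including $T_S(p)$, act on Fourier
coefficients by formulas with coefficients in $\Z$, and their eigenvalues
$\lambda_G(\ell)$ are algebraic integers \cite{An}. We write
$F\equiv_{\mathrm{ev}}G$ if $\ord_p(\lambda_F(\ell)-\lambda_G(\ell))>0$ for
every prime $\ell$. The \emph{$q$-expansion principle} (\cite{FC}, V.1) says
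that if $H$ is an integral form on the principal congruence subgroup of level
$N$, with $p\nmid N$, then $H|\gamma$ is integral for all $\gamma\in\Gamma_2$.

\section{The Saito-Kurokawa correspondence}

We recall two facts. Let $g=\sum c(n)q^n$ be an eigenform in Kohnen's space
$S^+_{k-1/2}(\Gamma_0(4))$ corresponding to $f$, scaled in any way that makes
the $c(n)$ real. The Shimura correspondence reads
\begin{equation}\label{eq:shimura}
c(|D|n^2)=c(|D|)\,b(n),\qquad
\sum_{n\ge1}b(n)n^{-s}=\frac{L(s,f)}{L(s-k+2,\chi_D)} .
\end{equation}

\begin{theorem}[\cite{EZ}, \S6]\label{thm:sk}
There is an eigenform $F_f=\sum_{S>0}A(S)e(SZ)\in\mathcal S_k(\Gamma_2)$ with
\[
A(S)=\sum_{d\mid\operatorname{cont}(S)}d^{k-1}c\bigl(\det(2S)/d^2\bigr),
\qquad \lambda_{F_f}(\ell)=a_f(\ell)+\ell^{k-1}+\ell^{k-2},
\]
where $\operatorname{cont}(S)$ is the content of the binary form $S$.
\end{theorem}

The lifts of the newforms of weight $2k-2$ extend to an orthogonal basis of
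eigenforms of $\mathcal S_k(\Gamma_2)$. We call the other members of this
basis \emph{non-lifts}.

\begin{theorem}[\cite{KZ}, \cite{KS}]
Up to powers of $2$ and $3$, which depend on the normalization of the
Petersson products,
\[
\frac{c(|D|)^2}{\langle g,g\rangle}
=\frac{(k-2)!\,|D|^{k-3/2}}{\pi^{k-1}}\,
\frac{L(k-1,f,\chi_D)}{\langle f,f\rangle},
\qquad
\frac{\langle F_f,F_f\rangle}{\langle g,g\rangle}
=\frac{(k-1)!}{\pi^k}L(k,f).
\]
\end{theorem}

Dividing one formula by the other gives
\begin{equation}\label{eq:norm}
\frac{c(|D|)^2}{\langle F_f,F_f\rangle}\sim
\frac{\pi\,L(k-1,f,\chi_D)}{L(k,f)\,\langle f,f\rangle}.
\end{equation}

\section{Poincar\'e series}

In this section we define $\PP$, prove that it is integral, and pair it with
$F_f$.

\subsection{Basic definitions}

Identify the ring of integers $\oo$ of $\Q(\sqrt D)$ with $\Z^2$. Let
$T\in\Sy^*(\Z)$ be the matrix of its norm form, so that $\det(2T)=|D|$. The
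series
\[
\theta(Z)=\sum_{\lambda\in\M_2(\Z)}\psi(\det\lambda)\,e(T[\lambda]Z)
\]
is invariant under $\Gamma_\infty$, since $k$ and $\psi$ are even. Define
\[
\PP=\NN\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_2}\theta|\gamma,
\qquad
\NN=\pi^{5-3k}L^\Sigma(k-1,\psi\chi_D)\,L^\Sigma(2k-4,\psi^2).
\]
As $N>1$, only non-singular $\lambda$ occur. Their classes modulo $\GL_2(\Z)$
on the right correspond to the sublattices $\Lambda=\lambda\Z^2$ of $\oo$ of
finite index $n_\Lambda=|\det\lambda|$. By \eqref{eq:gamma},
\[
\int_{\Gamma_\infty\backslash\mathfrak h^2}\sum_{\det\lambda\ne0}
|e(T[\lambda]Z)|\det Y^{k/2-3}\,dX\,dY
=\text{const}\cdot\sum_\Lambda n_\Lambda^{3-k}<\infty .
\]
Hence the double series over $\gamma$ and $\lambda$, whose terms are
holomorphic, converges absolutely and locally uniformly, and it may be
unfolded against a cusp form. The terms belonging to one $\Lambda$ form a
classical cuspidal Poincar\'e series (\cite{Kli}, \S6). Thus
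$\PP\in\mathcal S_k(\Gamma_2)$.

\subsection{The Fourier coefficients}

Let $H$ be the sum of the $\theta|\gamma$ over the cosets
$\Gamma_\infty\gamma$ with $d\equiv0\pmod N$. These $\gamma$ make up one right
coset of the group $\Gamma_0^2(N)$ defined by $c\equiv0\pmod N$. So $H$ is a
modular form of level $N$, and $\PP$ is a finite sum of forms $\NN H|\gamma$
with $\gamma\in\Gamma_2$. By the $q$-expansion principle it is enough to prove
that $\NN H$ is integral.

For a symmetric matrix $S$ and a $2\times2$ matrix $r$, put
\[
\mu=(2T)^{-1}r,\qquad S_0=S-T[\mu].
\]
Call $(S,r)$ \emph{admissible} if $NS\in\Sy^*(\Z)$, $Nr\in\M_2(\Z)$ and
$S_0>0$. Each $S$ belongs to finitely many admissible pairs. For such a pair
and a prime $\ell\nmid N$, the matrix $T[u+\mu]+S_0$ lies in $\Sy^*(\Z_\ell)$
for all $u\in\M_2(\Z_\ell)$. We may therefore define the power series
\[
\alpha_\ell(x)=\sum_{R\in\Sy(\Q_\ell)/\Sy(\Z_\ell)}x^{n(R)}
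\int_{\M_2(\Z_\ell)}e_\ell\bigl(R\,(T[u+\mu]+S_0)\bigr)\,du .
\]
Finally put $x_\ell=\psi(\ell)\ell^{2-k}$ and
$\sigma(r)=\sum_{w\in\M_2(\Z/N)}\psi(\det w)e(r^tw)$.

\begin{lemma}\label{lem:expansion}
There is a constant $C_0\sim\pi^{2k-3}$ such that
\[
H(Z)=C_0\sum_{(S,r)\ \mathrm{admissible}}\sigma(r)\det S_0^{\,k-5/2}
\prod_{\ell\nmid N}\alpha_\ell(x_\ell)\;e(SZ).
\]
\end{lemma}

\begin{proof}
The cosets $\Gamma_\infty\gamma$ with $\det c\ne0$ correspond bijectively to
the matrices $R=c^{-1}d\in\Sy(\Q)$, and $|\det c|=\nu(R)=:\nu$. Those
occurring in $H$ correspond to $R\in N\Sy(\Z_{(N)})$, where $\Z_{(N)}$ is the
ring of rationals with denominator prime to $N$.

Since $ad^t-bc^t=1$, each $\lambda$ is uniquely of the form $ud^t+wc^t$, with
$w\in\M_2(\Z)$ and $u$ in a set of $\nu^2$ representatives for
$\M_2(\Z)/\{u:uR\in\M_2(\Z)\}$. Then $\lambda c^{-t}=uR+w$ and
$\psi(\det\lambda)=\psi(\nu)\psi(\det w)$. The relations $d^ta=1+b^tc$ and
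$c^ta=a^tc$ give
\[
\lambda ac^{-1}\lambda^t=\bigl(u+(ub^t+wa^t)c\bigr)(Ru^t+w^t)\equiv uRu^t
\pmod{\Sy(\Z)} .
\]
As $\gamma Z=ac^{-1}-c^{-t}(Z+R)^{-1}c^{-1}$, it follows that
\[
H(Z)=\sum_{R,u,w}\psi(\nu)\nu^{-k}\,e(T[u]R)\,\psi(\det w)\,h(Z+R,\,uR+w),
\]
where $h(Z,y)=\det Z^{-k}e(-T[y]Z^{-1})$.

Multiply the Gaussian integral
\[
\int_{\M_2(\R)}e(T[\mu]Z+2\mu^tTy)\,d\mu
=|D|^{-1}\det(-iZ)^{-1}e(-T[y]Z^{-1})
\]
by \eqref{eq:gamma} with $s=k-1$ and $A=-2\pi iZ$. This gives
\[
h(Z,y)=C_1\iint_{S_0>0}\det S_0^{\,k-5/2}\,e(SZ+r^ty)\,dS\,dr,
\qquad C_1\sim\pi^{2k-3}.
\]
Now apply Poisson summation to the sum over $R$ in a class modulo $N\Sy(\Z)$
and $w$ in a class modulo $N\M_2(\Z)$; the change in $uR$ is absorbed by $w$.
This is legitimate because the sum converges absolutely and the integrand,
extended by zero, is continuous and decays exponentially. We obtain the stated
formula with the product over $\ell$ replaced by
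\[
\sum_{R\in N\Sy(\Z_{(N)})/N\Sy(\Z)}\psi(\nu)\nu^{2-k}\cdot
\frac1{\nu^2}\sum_u e\bigl(R\,(T[u+\mu]+S_0)\bigr).
\]
This converges absolutely since $k-2>3$. Here $R$ runs over
$\bigoplus_{\ell\nmid N}\Sy(\Q_\ell)/\Sy(\Z_\ell)$ and the traces in the
exponent lie in $\Z_{(N)}$. By the Chinese remainder theorem the sum equals
$\prod_{\ell\nmid N}\alpha_\ell(x_\ell)$.
\end{proof}

We recall Kaufhold's formula \cite{Kau}. Let $S_0\in\Sy^*(\Z_\ell)$ be
non-singular. Let $\kappa$ be $1$, $-1$ or $0$ according as the quadratic
algebra $\Q_\ell[\sqrt{-\det S_0}]$ is split, an unramified field or ramified.
Let $\ell^a$ be the content of $S_0$ and $\ell^j$ the conductor of the order
of discriminant $-\det(2S_0)$. Then
\begin{multline}\label{eq:kaufhold}
\sum_{R\in\Sy(\Q_\ell)/\Sy(\Z_\ell)}e_\ell(RS_0)X^{n(R)}
=\frac{(1-X)(1-\ell^2X^2)}{1-\kappa\ell X}\\
\times\sum_{i=0}^a(\ell^2X)^i\Bigl(\sum_{m=0}^{j-i}(\ell^3X^2)^m
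-\kappa\ell X\sum_{m=0}^{j-i-1}(\ell^3X^2)^m\Bigr).
\end{multline}

\begin{lemma}\label{lem:local}
Fix an admissible pair. Let $\xi$ be the primitive character, possibly
trivial, attached to $\Q(\sqrt{|D|\det S_0})$, and write
$\ord_p\det S_0=2j+\epsilon$ with $\epsilon\in\{0,1\}$. For $\ell\nmid N$,
\[
\alpha_\ell(x)=\frac{(1-\chi_D(\ell)x/\ell)(1-x^2)}{1-\xi(\ell)x}\,
\beta_\ell(x)
\]
with a polynomial $\beta_\ell$ that equals $1$ for almost all $\ell$. The
numbers $\beta_\ell(x_\ell)$ for $\ell\ne p$, and $p^{j(2k-5)}\beta_p(x_p)$,
are integral.
\end{lemma}

\begin{proof}
For a quadratic $\Z_\ell$-lattice with matrix $U$, and a pair $\mu$ of vectors
of the dual lattice, put $g_{U,\mu}(R)=\int e_\ell(R\,U[u+\mu])\,du$, where
$u$ runs over pairs of lattice vectors. This depends only on $\mu$ modulo the
lattice and is multiplicative in orthogonal sums. Let $U_+$ and $U_-$ be the
norm forms of $\Z_\ell\times\Z_\ell$ and of the unramified quadratic extension
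of $\Z_\ell$. Both are self-dual, and
\begin{equation}\label{eq:gauss}
g_{U_\pm}(R)=(\pm1/\ell)^{n(R)} .
\end{equation}
For $U_+$ this is orthogonality of characters. For $U_-$, diagonalize $R$ as a
hermitian matrix and use the Gauss sum
$\int e_\ell(tz\bar z)\,dz=(-1/\ell)^m$ for $\ord_\ell t=-m\le0$.

Suppose $\ell\nmid D$. Then $T\cong U_\pm$ with sign $\chi_D(\ell)$, so
$\alpha_\ell(x)$ is the series \eqref{eq:kaufhold} at
$X=\chi_D(\ell)x/\ell$, and $\beta_\ell$ is its second line. For $\ell=p$ and
$x=x_p$, each term there is a product of at most $j$ of the numbers $pX$,
$p^2X$, $p^3X^2$, all of which have valuation at least $5-2k$. This proves
every assertion for $\ell\nmid D$.

Suppose $\ell\mid D$, so $\ell\ne p$. It suffices to show that $\alpha_\ell$
is an integral polynomial and that $\alpha_\ell(\pm1)=0$ unless
$\xi(\ell)=\pm1$.

Consider the classes $R$ of exact order $\ell^t$ with a given $n(R)$. They are
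permuted by $R\mapsto R[1+\ell^mB]$, where $m=\lfloor2t/3\rfloor\ge1$ and
$B\in\M_2(\Z_\ell)$. For large $t$ this substitution fixes $g_{T,\mu}(R)$ and
multiplies $e_\ell(RS_0)$ by $e_\ell(2\ell^mS_0RB)$. The latter is a
non-trivial character of $B$, as $S_0$ is invertible. Averaging over $B$ shows
that these classes contribute zero. So for any large $t$ we may restrict the
sum defining $\alpha_\ell$ to $R\in\ell^{-t}\Sy(\Z_\ell)$. In particular
$\alpha_\ell$ is a polynomial. Its coefficients are sums of roots of unity
divided by powers of $\ell$, hence integral.

Summing over $R$ first now gives, for all large $t$,
\[
\alpha_\ell(1)=\ell^{3t}\vol\{u:\ T[u+\mu]+S_0\in\ell^t\Sy^*(\Z_\ell)\}.
\]
If this is non-zero, compactness gives a $u$ with $T[u+\mu]=-S_0$. Then
$\det T\det S_0$ is a square in $\Q_\ell$, so $\xi(\ell)=1$.

Since $T$ represents $1$ and $U_-$ represents $-1$, the lattice $T\perp U_-$
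has an isotropic vector whose pairing with some lattice vector is a unit.
Hence $T\perp U_-\cong T'\perp U_+$ for a binary $T'$. By \eqref{eq:gauss},
$(-1)^{n(R)}g_{T,\mu}(R)=g_{T',\mu'}(R)$, where $\mu'$ is the projection of
$\mu$. Thus $\alpha_\ell(-1)$ is given by the last display with $T',\mu'$ in
place of $T,\mu$. If it is non-zero, then $\det T'\det S_0$ is a square. As
$\det T'/\det T\equiv\det U_-/\det U_+$ modulo squares, this means
$\xi(\ell)=-1$.
\end{proof}

\begin{theorem}\label{thm:integral}
The cusp form $\PP$ is integral.
\end{theorem}

\begin{proof}
By the two lemmas, each coefficient of $\NN H$ is a finite sum of integral
multiples of numbers
\[
p^{\epsilon(k-5/2)}\,\pi^{2-k}L^\Sigma(k-2,\psi\xi).
\]
Let $\phi$ be the primitive character attached to $\psi\xi$, and $C$ its
conductor. Then $\phi$ is even and $\ord_pC=\epsilon$. If $\epsilon=1$, the
$p$-component of $\phi$ is the Legendre symbol, so in either case
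$\tau(\phi)\sim p^{\epsilon/2}$. By \eqref{eq:fed}, the displayed number is an
integral multiple of $L(3-k,\overline\phi)$. With $n=k-2$ we have
(\cite{Wa}, Chapter 4)
\[
-n\,L(1-n,\overline\phi)=\sum_{i=0}^n\binom ni B_i\,C^{i-1}
\sum_{a=1}^C\overline\phi(a)a^{n-i}.
\]
Since $n<(p-1)/2$, the Bernoulli numbers here are integral. The only term in
doubt is $i=0$ when $\epsilon=1$. Modulo $p$, its inner sum has the factor
$\sum_{a\bmod p}a^{n+(p-1)/2}\equiv0$, so this term is integral too.
\end{proof}

\subsection{An inner product relation}

\begin{theorem}\label{thm:inner}
We have
\[
\langle\PP,F_f\rangle\sim
\pi^{-3}\,c(|D|)\,L(3-k,\chi)\,L(1,f,\chi)\,L(2,f,\chi).
\]
\end{theorem}

\begin{proof}
Unfolding, and \eqref{eq:gamma} with $s=k-3/2$, give
\begin{equation}\label{eq:unfold}
\langle\PP,F_f\rangle\sim\NN\,\pi^{4-2k}
\sum_{\Lambda=\lambda\Z^2}\psi(n_\Lambda)\,n_\Lambda^{3-2k}A(T[\lambda]).
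\end{equation}
Sort the lattices by the ideal $\mathfrak a=\Lambda\oo$ and the index
$m=[\mathfrak a:\Lambda]$. The ring $\oo_\ell$ has at most two maximal ideals,
and a group is never the union of two proper subgroups. So $\Lambda_\ell$
contains a generator $z$ of $\mathfrak a_\ell$, and then
$\Lambda_\ell=z(\Z_\ell+m\oo_\ell)$. Hence the content of $T[\lambda]$ is the
norm of $\mathfrak a$, and the number of $\Lambda$ with given
$(\mathfrak a,m)$ is
\[
[(\oo/m)^\times:(\Z/m)^\times]=m\prod_{\ell\mid m}(1-\chi_D(\ell)/\ell).
\]
By Theorem \ref{thm:sk} and \eqref{eq:shimura}, the sum in \eqref{eq:unfold}
is therefore $c(|D|)$ times an Euler product over $\ell\nmid N$.

Put $\delta=\chi_D(\ell)$, $x=x_\ell$ and $X=\ell^{1-k}x$. Let $\rho_a$ be the
number of ideals of norm $\ell^a$, so that
$\sum\rho_ay^a=(1-y)^{-1}(1-\delta y)^{-1}$. The factor at $\ell$ results from
the linear substitution $y^n\mapsto b(\ell^n)X^n$ in
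\begin{align*}
\frac{1-\delta y}{1-\ell y}\sum_{a\ge0}\rho_a\sum_{i=0}^ax^iy^{a-i}
&=\frac{1-\delta xy}{(1-x)(1-\delta x)(1-y)(1-\ell y)}\\
&=\frac1{(\ell-1)(1-x)(1-\delta x)}
\left(\frac{\ell-\delta x}{1-\ell y}-\frac{1-\delta x}{1-y}\right).
\end{align*}
Let $Q(X)=1-a_f(\ell)X+\ell^{2k-3}X^2$. The substitution sends $(1-y)^{-1}$ to
$(1-\delta x/\ell)/Q(X)$ and $(1-\ell y)^{-1}$ to $(1-\delta x)/Q(\ell X)$.
Since $\ell Q(X)-Q(\ell X)=(\ell-1)(1-x^2)$, the factor is
\[
\frac{(1-\delta x/\ell)(1-x^2)}{(1-x)\,Q(X)\,Q(\ell X)} .
\]
The numerators cancel the $L$-values in $\NN$, leaving
\[
\langle\PP,F_f\rangle\sim
\pi^{9-5k}c(|D|)\,L(k-2,\psi)\,L(2k-3,f,\psi)\,L(2k-4,f,\psi).
\]
Now apply \eqref{eq:fef} and \eqref{eq:fed}.
\end{proof}

\section{Periods and the congruence}

Let $\Omega_f^\pm$ be the canonical periods of $f$ (\cite{Hi}, \cite{Va}). For
a primitive character $\phi$ put
\[
L_{\alg}(j,f,\phi)=\frac{L(j,f,\phi)}{\tau(\phi)(2\pi i)^j\,\Omega_f^\pm},
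\qquad\pm1=(-1)^j\phi(-1).
\]
Brown's theorem has the following hypothesis (\cite{Br1}, Conjecture 5.2),
which is the only property of the periods we use.
\begin{itemize}
\item[(H)] Some $t$ in the Hecke algebra of $S_{2k-2}(\SL_2(\Z))$ over $\ROI$
kills every newform other than $f$ and satisfies $tf=\eta f$ with
$\eta\sim\langle f,f\rangle/(\Omega_f^+\Omega_f^-)$.
\end{itemize}
In other words, $\langle f,f\rangle/(\Omega_f^+\Omega_f^-)$ lies in the
congruence ideal of $f$. If $f$ is ordinary at $p$ and residually irreducible,
it generates that ideal by a theorem of Hida (\cite{Hi}, Theorem 2.5), so (H)
holds. Set
\[
\mathcal L=\frac{L(3-k,\chi)\,L_{\alg}(k-1,f,\chi_D)\,
L_{\alg}(1,f,\chi)\,L_{\alg}(2,f,\chi)}{L_{\alg}(k,f)} .
\]

\begin{theorem}\label{thm:congruence}
If \textup{(H)} holds and $\mathcal L$ is not integral, then there is a
non-lift $G\in\mathcal S_k(\Gamma_2)$ with $G\equiv_{\mathrm{ev}}F_f$.
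\end{theorem}

\begin{proof}
Suppose there is none. For each non-lift $G$ choose a prime $\ell_G$ with
$\lambda_{F_f}(\ell_G)-\lambda_G(\ell_G)\sim1$. Write $t$ as a polynomial over
$\ROI$ in the operators $T(\ell)$, and let $t_S$ be the same polynomial in the
operators $T_S(\ell)-\ell^{k-1}-\ell^{k-2}$. The operator
\[
t_S\prod_G\bigl(T_S(\ell_G)-\lambda_G(\ell_G)\bigr)
\]
preserves integrality, multiplies $F_f$ by $\eta$ times a unit, and kills the
rest of our orthogonal basis. Apply it to $\PP$ and take the coefficient at
$T$. As $A(T)=c(|D|)$, Theorem \ref{thm:integral} shows that
$\eta\,c(|D|)\langle\PP,F_f\rangle/\langle F_f,F_f\rangle$ is integral. But
Theorem \ref{thm:inner} and \eqref{eq:norm} give
\[
\eta\,c(|D|)\frac{\langle\PP,F_f\rangle}{\langle F_f,F_f\rangle}
\sim L(3-k,\chi)\,\frac{L(1,f,\chi)L(2,f,\chi)}{\pi^3\,\Omega_f^+\Omega_f^-}
\cdot\frac{\pi L(k-1,f,\chi_D)}{L(k,f)}\sim\mathcal L,
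\]
since $L(1,f,\chi)$ has period $\Omega_f^-$ and the other three values
attached to $f$ have period $\Omega_f^+$. This is a contradiction.
\end{proof}

\section{Generalities on Selmer groups}

Let $V$ be a continuous $E$-linear representation of
$\mathrm{Gal}(\overline\Q/\Q)$ and $W$ its quotient by a stable lattice.
Following \cite{BK}, $\cohom^1_f(\Q_\ell,V)$ consists of the unramified
classes if $\ell\ne p$ and of the crystalline classes if $\ell=p$, and
$\cohom^1_f(\Q_\ell,W)$ is its image in $\cohom^1(\Q_\ell,W)$. The Selmer
group $\cohom^1_f(\Q,W)$ consists of the global classes lying in
$\cohom^1_f(\Q_\ell,W)$ for all $\ell$.

Give the cyclotomic character $\varepsilon$ Hodge-Tate weight $1$. Call $V$
\emph{good} if it is unramified outside $p$ and crystalline at $p$ with
weights in $[1-k,k-2]$. This interval contains $0$ and has length at most
$p-2$, so Fontaine-Laffaille theory gives the following.

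\begin{theorem}[\cite{FL}; \cite{BK}, \S4; \cite{DFG}, \S2.1]\label{thm:fl}
Let $V$ be good, and let $0\to W[\varpi]\to X\to\F\to0$ be an extension of
$\F$-linear representations. If $X$ is a subquotient of a lattice in a good
representation, then the class of $X$ maps into $\cohom^1_f(\Q_p,W)$.
\end{theorem}

\begin{lemma}\label{lem:class}
If, in addition, $X$ is non-split and $\cohom^0(\Q,W[\varpi])=0$, then
$\cohom^1_f(\Q,W)\ne0$.
\end{lemma}

\begin{proof}
We have $\cohom^0(\Q,W)=0$, so the class of $X$ stays non-zero in
$\cohom^1(\Q,W)$. At $\ell\ne p$ it is unramified. The unramified cohomology
groups of $V$ and $W$ are their Frobenius coinvariants, so the first maps onto
the second. This gives the local condition at $\ell$, and Theorem \ref{thm:fl}
gives it at $p$.
\end{proof}

\begin{lemma}\label{lem:herbrand}
For $W=(E/\ROI)(-1)$ we have $\cohom^1_f(\Q,W)=0$.
\end{lemma}

\begin{proof}
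A Selmer class killed by $\varpi$ comes from a class $z\in\cohom^1(\Q,\F(-1))$
unramified outside $p$. Since $\cohom^1_f(\Q_p,E(-1))=0$ (\cite{BK}, Example
3.9) and $\cohom^0(\Q_p,W)=0$, the class $z$ is trivial at $p$. Restriction to
$\Q(\mu_p)$ is injective, and turns $z$ into an equivariant homomorphism from
the class group of $\Q(\mu_p)$ to $\F(-1)$. By Herbrand's theorem (\cite{Wa},
Theorem 6.17), such a homomorphism vanishes unless $p$ divides the numerator
of $B_2=1/6$.
\end{proof}

\section{Galois arguments}

Let $V_f$ be Deligne's representation attached to $f$, on which arithmetic
Frobenius at $\ell\ne p$ has trace $a_f(\ell)$ and determinant $\ell^{2k-3}$.
Let $W_f$ be its quotient by a stable lattice and put
$\overline\rho_f=W_f[\varpi]$. Both $V_f(1-k)$ and $E(-1)$ are good
\cite{Fa}.

\begin{theorem}[\cite{We1}, \cite{We2}, \cite{Fa}, \cite{Ur}]\label{thm:galois}
Let $G\in\mathcal S_k(\Gamma_2)$ be a non-lift. For $E$ large enough there is
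a four-dimensional representation $V_G$ such that $V_G(1-k)$ is good and, for
$\ell\ne p$, arithmetic Frobenius at $\ell$ has trace $\lambda_G(\ell)$ on
$V_G$ and eigenvalues of complex absolute value $\ell^{k-3/2}$.
\end{theorem}

The last assertion is Weissauer's Ramanujan estimate; see \cite{FPRS}, \S4,
for its classical formulation.

\begin{proposition}\label{prop:selmer}
If $\overline\rho_f$ is irreducible and $G\equiv_{\mathrm{ev}}F_f$ for a
non-lift $G$, then $\cohom^1_f(\Q,W_f(1-k))\ne0$.
\end{proposition}

\begin{proof}
We may enlarge $E$: this tensors the Selmer group with a free $\ROI$-module,
and $\overline\rho_f$, being odd, stays irreducible. Let $M_0$ be a stable
lattice in $V_G(1-k)$. Since $p>4$, comparison of traces and the theorems of
Chebotarev and Brauer-Nesbitt show that the composition factors of
$M_0/\varpi M_0$ are
\[
\F,\qquad\F(-1),\qquad\overline\rho_f(1-k),
\]
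each occurring once. Replacing $M_0$ by the preimage of a term of a
composition series, we may assume there is an equivariant surjection
$\varphi:M_0\to\F$.

Choose a stable $\ROI$-submodule $M\subseteq M_0$ that is minimal subject to
$\varphi(M)\ne0$. It exists by Zorn's lemma, because the submodules in
question are closed and meet the compact set $\varphi^{-1}(1)$. The rank of
$M$ is at least $2$. Indeed, a character unramified outside $p$ and
crystalline at $p$ is an integer power of $\varepsilon$, whereas the Frobenius
eigenvalues on $M$ have absolute value $\ell^{-1/2}$.

It follows that $M/\varpi M$ has a quotient $X$ in an exact sequence
\[
0\longrightarrow X'\longrightarrow X\overset{\varphi}{\longrightarrow}\F
\longrightarrow0
\]
with $X'$ irreducible. The sequence does not split, by the minimality of $M$.
As $\F$ occurs only once, $X'$ is $\F(-1)$ or $\overline\rho_f(1-k)$. Lemmas
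\ref{lem:class} and \ref{lem:herbrand} exclude the first case. In the second,
Lemma \ref{lem:class} gives the result.
\end{proof}

We now drop the standing assumptions of Section \ref{sec:notation} on $k$, $D$
and $\chi$, and deduce Brown's theorem.

\begin{theorem}\label{thm:main}
Take an integer $k>3$, a prime $p>2k-2$, and a newform
$f\in S_{2k-2}(\SL_2(\Z))$ with coefficients in $\ROI$. Assume that
$\overline\rho_f$ is irreducible and that \textup{(H)} holds, as it does for
ordinary $f$. Let $\chi$ be a Dirichlet character of conductor $N>1$ and $D$ a
fundamental discriminant with $(-1)^{k-1}D>0$, $\chi_D(-1)=-1$ and
$p\nmid ND$. Suppose that $\varpi^m\mid L_{\alg}(k,f)$ and
\[
\varpi^n\parallel L^\Sigma(3-k,\chi)\,L_{\alg}(k-1,f,\chi_D)\,
L_{\alg}(1,f,\chi)\,L_{\alg}(2,f,\chi)
\]
with $n<m$. Then $\cohom^1_f(\Q,W_f(1-k))$ has an element of order $p$, so
that
\[
p\mid\#\cohom^1_f(\Q,W_f(1-k)).
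\]
\end{theorem}

\begin{proof}
The conditions on $D$ say that $D<0$ and $k$ is even. The displayed product is
non-zero, so $L^\Sigma(3-k,\chi)=L(3-k,\chi)\ne0$, which forces $\chi$ to be
even. Thus the standing assumptions hold. Since $n<m$, the number $\mathcal L$
is not integral. By Theorem \ref{thm:congruence} and Proposition
\ref{prop:selmer}, the Selmer group, which is $p$-primary torsion, is
non-zero.
\end{proof}

\end{document}
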